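# A short proof of Filonov's exponential Dirichlet–Neumann gap, and an extension to all domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Filonov proved that on a convex domain in $\mathbb R^d$ at least $k+C(e/2)^d$ Neumann eigenvalues do not exceed the $k$-th Dirichlet eigenvalue. We give a short proof: one projection inequality is integrated using Plancherel's theorem. With different test functions, the same inequality shows that convexity is unnecessary. This proves a conjecture of Filonov.

## 1. Introduction

Let $d\ge2$. A *domain* is a bounded connected open set $\Omega\subset\mathbb R^d$ for which the embedding $H^1(\Omega)\subset L^2(\Omega)$ is compact. For convex sets the compactness is automatic. Let $\lambda_1\le\lambda_2\le\dots$ and $0=\mu_1\le\mu_2\le\dots$ be the Dirichlet and Neumann eigenvalues of $-\Delta$ in $\Omega$. Put
$$
\Psi(d,k,\Omega)=\#\{n:\mu_n\le\lambda_k\}-k,
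$$
so that $\mu_{k+\Psi}\le\lambda_k$.

### Known results

Friedlander [4] proved that $\Psi\ge1$. Filonov [1] found a short proof valid for every domain. For convex domains, Levine and Weinberger [7] proved that $\Psi\ge d$, extending Payne's planar result. The bound $\Psi\ge d$ is conjectured to hold without convexity [8, Conjecture 3.2.42]. Rohleder proved it for simply connected planar Lipschitz domains; see [11] and its references. For Lipschitz domains with $d\ge4$, an estimate of Safarov and Filonov [12] gives $\Psi\ge\lfloor C_\Omega k^{1-3/d}\rfloor$ with a constant depending on $\Omega$; see Freitas and Gama [3].

The best known result in large dimensions is the main theorem of [2] (Corollary 1.2 and Theorem 1.4 there).

**Theorem A (Filonov).** *There is an absolute constant $C>0$ such that $\Psi(d,k,\Omega)\ge C(e/2)^d$*

*(a) for $k=1$ and all domains $\Omega$;*

*(b) for all $k$ and all convex domains $\Omega$.*

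Part (a) follows quickly from the inequalities of Kröger and Faber–Krahn. The difficulty lies in (b), and the only previous proof I know is the original one. It selects finitely many frequencies on a sphere and forms the matrix of the associated quadratic form. It bounds the mean Hilbert–Schmidt norm of the off-diagonal part, using a convolution identity for spheres and weighted Fourier estimates. It then perturbs the frequencies into general position, counts positive eigenvalues, and optimizes the size of the matrix.

### What is new

Sections 2 and 3 prove Theorem A in full without any of those steps. We keep three ingredients from Filonov's work: the orthogonality observation of [1], the test functions of [2], and the reduction in [2] to a slab. Two changes remove the rest.

1. We do not construct a trial space. We bound the quadratic form, on all solutions of the Helmholtz equation, by a form of rank exactly $\Psi$ (Lemma 1). Test functions can then be inserted one at a time and averaged, as in Kröger's argument [6]. Cross terms and linear independence never arise.
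2. The frequencies fill a thin shell instead of a sphere. Plancherel's theorem then bounds the average directly.

Section 4, which is not needed for Theorem A, uses Lemma 1 to prove a stronger result.

**Theorem B.** *There is an absolute constant $C>0$ such that $\Psi(d,k,\Omega)\ge C(e/2)^d$ for all $d\ge2$, all $k\ge1$ and all domains $\Omega\subset\mathbb R^d$.*

This proves Conjecture 1.5 of [2], with exponent $\alpha_*=1-\log2$. It also shows that the conjectured inequality $\mu_{k+d}\le\lambda_k$ holds for all domains and all $k$ once $d$ exceeds an absolute constant.

### Notation and classical facts

Fix $\Omega$ and $k$, and write
$$
\lambda=\lambda_k,\qquad N=\#\{n:\mu_n\le\lambda\},\qquad \Psi=N-k .
$$
Norms and inner products are those of the complex space $L^2(\Omega)$. Functions in $L^2(\Omega)$ are extended by zero when needed, and $\hat v(\xi)=\int v(x)e^{-i\xi\cdot x}dx$.

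Let $\omega_d$ be the volume of the unit ball. Define $R$ by $|\Omega|=\omega_dR^d$, and put
$$
\rho=R\sqrt\lambda,\qquad
W=\frac{\omega_d|\Omega|\lambda^{d/2}}{(2\pi)^d}=\frac{(\rho/2)^d}{\Gamma(d/2+1)^2}.
$$
Thus $W$ is the leading term in Weyl's law.

Let $j_\nu$ be the first positive zero of the Bessel function $J_\nu$, and set $\rho_d=j_{d/2-1}>1$. The Faber–Krahn inequality $\lambda_1\ge\rho_d^2/R^2$ gives
$$
\rho\ge\rho_d,\qquad W\ge W_d:=\frac{(\rho_d/2)^d}{\Gamma(d/2+1)^2}. \tag{1}
$$

We also use the classical expansion $j_\nu=\nu+a\nu^{1/3}+O(\nu^{-1/3})$, where $a=1.855\ldots$; see [10]. It gives $\rho_d=\frac d2\bigl(1+\gamma d^{-2/3}+O(1/d)\bigr)$ with $\gamma=2^{2/3}a>0$. By Stirling's formula, $\Gamma(d/2+1)^2\sim\pi d\,\bigl(d/(2e)\bigr)^d$. Therefore
$$
\log W_d=d\log(e/2)+\gamma d^{1/3}+O(\log d). \tag{2}
$$
The term $\gamma d^{1/3}$ absorbs polynomial losses. For each fixed $m$ there is $c_m>0$ such that
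$$
d^{-m}W_d\ge c_m(e/2)^d\qquad\text{for all }d\ge2. \tag{3}
$$

## 2. A projection inequality

For $u\in H^1(\Omega)$ put $Q(u)=\lambda\|u\|^2-\|\nabla u\|^2$. Let $(\psi_n)$ be an orthonormal basis of Neumann eigenfunctions corresponding to $(\mu_n)$. Let $P$ be the orthogonal projection onto $E=\operatorname{span}(\psi_1,\dots,\psi_N)$. For every $f\in H^1(\Omega)$,
$$
Q(f)=\sum_n(\lambda-\mu_n)|\langle f,\psi_n\rangle|^2\le\lambda\|Pf\|^2. \tag{4}
$$

**Lemma 1.** *There are orthonormal functions $v_1,\dots,v_\Psi\in L^2(\Omega)$ such that every $u\in H^1(\Omega)$ with $-\Delta u=\lambda u$ satisfies*
$$
Q(u)\le\lambda\sum_{n=1}^{\Psi}|\langle u,v_n\rangle|^2. \tag{5}
$$

*Proof.* Let $D$ be the span of the first $k$ Dirichlet eigenfunctions. Then $Q\ge0$ on $D$. The expansion in (4) shows that $Q(f)<0$ whenever $Pf=0$ and $f\ne0$. Hence $P$ is injective on $D$, and the orthogonal complement $V$ of $PD$ in $E$ has dimension $N-k=\Psi$. Let $v_1,\dots,v_\Psi$ be an orthonormal basis of $V$.

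Given $u$, choose $\varphi\in D$ so that $-P\varphi$ is the orthogonal projection of $u$ onto $PD$. Then $P(u+\varphi)$ is the orthogonal projection of $u$ onto $V$. Since $\varphi\in H_0^1(\Omega)$ and $-\Delta u=\lambda u$, we have $\langle\nabla u,\nabla\varphi\rangle=\lambda\langle u,\varphi\rangle$. Therefore
$$
Q(u)\le Q(u)+Q(\varphi)=Q(u+\varphi)\le\lambda\|P(u+\varphi)\|^2=\lambda\sum_{n=1}^\Psi|\langle u,v_n\rangle|^2.\qquad\blacksquare
$$

## 3. Proof of Theorem A

**Proposition 2.** *Every domain satisfies $\Psi\ge1$. If $\Omega$ lies in a slab of width $w$ and $\lambda w^2\ge d$, then*
$$
\Psi\ge\frac{W}{6\,(w\sqrt\lambda)^5}. \tag{6}
$$

*Proof.* Write $x=(x_1,y)\in\mathbb R\times\mathbb R^{d-1}$, and suppose that $|x_1|\le w/2$ on $\Omega$. For $\eta$ in the shell
$$
A=\{\eta\in\mathbb R^{d-1}:0<\lambda-|\eta|^2<w^{-2}\},
$$
put $\tau=\sqrt{\lambda-|\eta|^2}$ and $u_\eta(x)=\cos(\tau x_1)e^{i\eta\cdot y}$. Then $-\Delta u_\eta=\lambda u_\eta$. Since $|2\tau x_1|\le1$ on $\Omega$,
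$$
Q(u_\eta)=\tau^2\int_\Omega\cos(2\tau x_1)\,dx\ge\tfrac12\tau^2|\Omega| .
$$
For $v\in L^2(\Omega)$, Cauchy–Schwarz in $x_1$ and Plancherel in $y$ give
$$
\int_A|\langle u_\eta,v\rangle|^2d\eta
\le w\int_{\mathbb R}\int_{\mathbb R^{d-1}}\Bigl|\int v(x_1,y)e^{-i\eta\cdot y}dy\Bigr|^2d\eta\,dx_1
=(2\pi)^{d-1}w\|v\|^2 .
$$
Integrating (5) with $u=u_\eta$ over $A$, we obtain
$$
\frac{|\Omega|}2\int_A\tau^2\,d\eta\le(2\pi)^{d-1}\lambda w\,\Psi. \tag{7}
$$
The left side is positive, and every domain lies in some slab. Hence $\Psi\ge1$.

Now let $\lambda w^2\ge d$. For $0<\tau<1/w$ we have $(1-\tau^2/\lambda)^{(d-3)/2}\ge(1-1/d)^{d/2}\ge\frac12$. In polar coordinates,
$$
\int_A\tau^2d\eta=(d-1)\omega_{d-1}\int_0^{1/w}\tau^3(\lambda-\tau^2)^{(d-3)/2}d\tau
\ge\frac{(d-1)\omega_{d-1}\lambda^{(d-3)/2}}{8w^4}.
$$
Since $(d-1)\omega_{d-1}\ge\omega_{d-1}\ge\omega_d/2$, inequality (7) gives $\Psi\ge\frac{\pi}{16}W(w\sqrt\lambda)^{-5}$. This implies (6). $\blacksquare$

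Convexity enters only through the following consequence of the classical Minkowski–Radon centroid estimate. We include its proof.

**Lemma 3.** *A convex domain lies in a slab of width $(d+1)R$.*

*Proof.* A ball contained in $\Omega$ has radius at most $R$. So some boundary point is within distance $R$ of the centroid $c$. Take a supporting hyperplane at that point to be $\{x_1=0\}$, with $x_1>0$ on $\Omega$. Let $q\in\overline\Omega$ have the largest first coordinate, $q_1=\ell$. For $0<t<1$, the set $\Omega\cap\{x_1>t\ell\}$ contains $tq+(1-t)\Omega$. Hence
$$
R\ge c_1=\frac{\ell}{|\Omega|}\int_0^1|\Omega\cap\{x_1>t\ell\}|\,dt\ge\ell\int_0^1(1-t)^d\,dt=\frac{\ell}{d+1}.\qquad\blacksquare
$$

**Proof of Theorem A(b).** For $d\le4$ the bound $\Psi\ge1$ suffices. For $d\ge5$ take $w=(d+1)R$, so that $\lambda w^2=(d+1)^2\rho^2\ge d$. At fixed $d$, the ratio $W/\rho^5$ is a constant multiple of $\rho^{d-5}$, so it is nondecreasing in $\rho$. Thus (6) and (1) give
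$$
\Psi\ge\frac{W}{6(d+1)^5\rho^5}\ge\frac{W_d}{6(d+1)^5\rho_d^5}.
$$
The last denominator is $O(d^{10})$, and (3) completes the proof. $\blacksquare$

**Proof of Theorem A(a).** This part is as in [2]. Apply (4) to $f=e^{i\xi\cdot x}$:
$$
\Bigl(1-\frac{|\xi|^2}{\lambda}\Bigr)|\Omega|\le\sum_{n=1}^N|\hat\psi_n(\xi)|^2. \tag{8}
$$
Integrating over $|\xi|^2<\lambda$ and using Plancherel gives Kröger's bound $N\ge2W/(d+2)$. For $k=1$ we have $N=\Psi+1\le2\Psi$. Hence $\Psi\ge W_d/(d+2)$, and (3) applies. $\blacksquare$

## 4. Removing convexity

We need one more classical result, the Li–Yau inequality [9]:
$$
\lambda_k\ge\frac{d}{d+2}\,4\pi^2\Bigl(\frac{k}{\omega_d|\Omega|}\Bigr)^{2/d}.
$$
In our notation it gives
$$
k\le(1+2/d)^{d/2}W\le eW. \tag{9}
$$

**Proposition 4.** *For $d\ge7$, every domain and every $k$,*
$$
\Psi\ge\frac{W^{\,1-6/(d-1)}}{500\,d^2}. \tag{10}
$$

**Proof of Theorem B from Proposition 4.** For $d\le6$ use $\Psi\ge1$. For $d\ge7$ the exponent in (10) is nonnegative, so we may replace $W$ by $W_d$. By (2), $W_d^{6/(d-1)}$ is bounded. Hence $\Psi\ge c\,d^{-2}W_d$ with an absolute constant $c>0$, and (3) applies. $\blacksquare$

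To prove Proposition 4, we apply Lemma 1 to spherical waves centred at the points of $\Omega$. Both $\Psi$ and $W$ are invariant under dilations, so **assume from now on that $|\Omega|=1$ and $d\ge7$.**

Let $\sigma$ be the uniform probability measure on $S^{d-1}$. Put $\kappa=\sqrt\lambda$ and
$$
K_r(x)=\int e^{ir\theta\cdot x}\,d\sigma(\theta),\qquad r>0 .
$$
The function $K_r$ is smooth, real and even, and $-\Delta K_r=r^2K_r$.

The next lemma replaces the Plancherel estimate in the slab. It is a weak Fourier restriction bound, proved by the standard dispersive argument that goes back to Kato [5].

**Lemma 5.** *For $v\in L^2(\Omega)$ we have $\|K_\kappa*v\|_{L^2(\Omega)}\le W^{2/d-1}\|v\|$.*

*Proof.* The operator $Gv=(K_\kappa*v)|_\Omega$ is bounded and self-adjoint, and
$$
\langle Gv,v\rangle=\int|\hat v(\kappa\theta)|^2d\sigma(\theta)\ge0.
$$
It therefore suffices to bound $\langle Gv,v\rangle$ when $\|v\|=1$. In that case $\|v\|_{L^1}\le1$. Define
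$$
F(s)=\frac{d\,\omega_d}{2(2\pi)^d}\,s^{d/2-1}\int|\hat v(\sqrt s\,\theta)|^2d\sigma(\theta)\quad(s>0),
$$
and $F(s)=0$ for $s\le0$. This function is continuous and integrable, and $F(\lambda)=\frac{d\,W}{2\lambda}\langle Gv,v\rangle$. By polar coordinates and Plancherel,
$$
\int_{\mathbb R}F(s)e^{-its}ds=\langle e^{it\Delta}v,v\rangle_{L^2(\mathbb R^d)} .
$$
The free Schrödinger propagator $e^{it\Delta}$ is unitary, and its kernel has modulus $(4\pi|t|)^{-d/2}$. Fourier inversion therefore gives
$$
F(\lambda)\le\frac1{2\pi}\int_{\mathbb R}\min\{1,(4\pi|t|)^{-d/2}\}\,dt=\frac{d}{4\pi^2(d-2)} .
$$
The unit ball contains a cube of side $2/\sqrt d$, so $\lambda=4\pi^2(W/\omega_d)^{2/d}\le\pi^2d\,W^{2/d}$. Consequently
$$
\langle Gv,v\rangle\le\frac{\lambda}{2\pi^2(d-2)W}\le\frac{d}{2(d-2)}W^{2/d-1}\le W^{2/d-1}.\qquad\blacksquare
$$

**Proof of Proposition 4.**

*Step 1: two identities.* Let $\theta,\theta'$ be independent with law $\sigma$. The angle $\alpha\in[0,\pi]$ between them has density $b_d\sin^{d-2}\alpha$, where
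$$
b_d=\frac{(d-1)\omega_{d-1}}{|S^{d-1}|}\le d-1 .
$$
The law of $\theta-\theta'$ is rotation invariant. Its length $s=2\sin(\alpha/2)$ has density
$$
p(s)=b_d\,s^{d-2}(1-s^2/4)_+^{(d-3)/2},\qquad s>0 .
$$
(This distribution is also used in [12] and [2].) Put
$$
h(t)=\int|\widehat{\mathbf 1_\Omega}(t\theta)|^2d\sigma(\theta),
$$
so that $0\le h\le1$. Write $K_r^2$ and $|\nabla K_r|^2$ as double integrals over $\theta,\theta'$, and use $1-\theta\cdot\theta'=\frac12|\theta-\theta'|^2$. This gives
$$
I(r):=\int_\Omega\int_\Omega K_r(x-z)^2\,dx\,dz=\int_0^\infty h(rs)p(s)\,ds, \tag{11}
$$
$$
\int_\Omega Q\bigl(K_\kappa(\cdot-z)\bigr)\,dz=\frac\lambda2\int_0^\infty s^2h(\kappa s)p(s)\,ds. \tag{12}
$$

*Step 2: the projection inequality.* For $u=K_\kappa(\cdot-z)$ we have $|\langle u,v_n\rangle|=|(K_\kappa*v_n)(z)|$. Integrate (5) over $z\in\Omega$. By (12) and Lemma 5,
$$
\frac12\int_0^\infty s^2h(\kappa s)p(s)\,ds\le\Psi\,W^{4/d-2}. \tag{13}
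$$

*Step 3: a lower bound for $I(\kappa)$.* Let $r=(1-1/d)\kappa$, so that $1-r^2/\lambda\ge1/d$. Average (8) over the sphere $|\xi|=r$, and apply Cauchy–Schwarz on $\Omega\times\Omega$:
$$
\frac1d\le\int_\Omega\int_\Omega K_r(x-z)\sum_{n=1}^N\psi_n(z)\overline{\psi_n(x)}\,dx\,dz\le\sqrt{I(r)\,N}.
$$
Substituting $t=rs$ in (11) shows that
$$
r^{d-1}I(r)=b_d\int_0^\infty h(t)\,t^{d-2}\Bigl(1-\frac{t^2}{4r^2}\Bigr)_+^{(d-3)/2}dt .
$$
This identity holds for every $r>0$, and its right side is nondecreasing in $r$. Hence, for our choice of $r$,
$$
I(\kappa)\ge(1-1/d)^{d-1}I(r)\ge\frac1{e\,d^2N}. \tag{14}
$$

*Step 4: conclusion.* Define $\varepsilon>0$ by $\varepsilon^{d-1}=(2ed^2N)^{-1}$. Then (14) reads $I(\kappa)\ge2\varepsilon^{d-1}$. Since $h\le1$ and $\int_0^\varepsilon p(s)\,ds\le\varepsilon^{d-1}$,
$$
\int_0^\infty s^2h(\kappa s)p(s)\,ds\ge\varepsilon^2\bigl(I(\kappa)-\varepsilon^{d-1}\bigr)\ge\varepsilon^{d+1}.
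$$
With (13), this yields
$$
\Psi\ge\tfrac12\,W^{2-4/d}\,(2ed^2N)^{-1-2/(d-1)}. \tag{15}
$$

If $\Psi\ge W$, then $\Psi\ge\max\{1,W\}$ and (10) is immediate. Otherwise $1\le\Psi<W$, and (9) gives $N=k+\Psi\le(e+1)W$. Since $2e(e+1)<21$, inequality (15) implies
$$
\Psi\ge\frac{W^{\,1-4/d-2/(d-1)}}{42\,d^2\,(21d^2)^{2/(d-1)}} .
$$
The factor $(21d^2)^{2/(d-1)}$ decreases in $d$, and at $d=7$ it equals $1029^{1/3}<11$. As $W>1$ and $42\cdot11<500$, inequality (10) follows. $\blacksquare$

**Remark.** Combining (9) and (10) gives
$$
\Psi(d,k,\Omega)\ge\frac{(k/e)^{1-6/(d-1)}}{500\,d^2}\qquad(d\ge7).
$$
So for $d\ge8$ the shift grows at least like a positive power of $k$, uniformly over all domains. The exponent is smaller than the exponent $1-3/d$ of [12, 3], but the constant does not depend on $\Omega$.

## References

[1] N. Filonov, *On an inequality between Dirichlet and Neumann eigenvalues for the Laplace operator*, St. Petersburg Math. J. 16 (2005), 413–416.

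[2] N. D. Filonov, *Inequalities between Dirichlet and Neumann eigenvalues in large dimensions*, arXiv:2606.30120.

[3] P. Freitas and M. Gama, *On the (growing) gap between Dirichlet and Neumann eigenvalues*, arXiv:2405.18079.

[4] L. Friedlander, *Some inequalities between Dirichlet and Neumann eigenvalues*, Arch. Rational Mech. Anal. 116 (1991), 153–160.

[5] T. Kato, *Wave operators and similarity for some non-selfadjoint operators*, Math. Ann. 162 (1966), 258–279.

[6] P. Kröger, *Upper bounds for the Neumann eigenvalues on a bounded domain in Euclidean space*, J. Funct. Anal. 106 (1992), 353–357.

[7] H. A. Levine and H. F. Weinberger, *Inequalities between Dirichlet and Neumann eigenvalues*, Arch. Rational Mech. Anal. 94 (1986), 193–208.

[8] M. Levitin, D. Mangoubi and I. Polterovich, *Topics in Spectral Geometry*, Amer. Math. Soc., 2023.

[9] P. Li and S.-T. Yau, *On the Schrödinger equation and the eigenvalue problem*, Comm. Math. Phys. 88 (1983), 309–318.

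[10] C. K. Qu and R. Wong, *"Best possible" upper and lower bounds for the zeros of the Bessel function $J_\nu(x)$*, Trans. Amer. Math. Soc. 351 (1999), 2833–2859.

[11] J. Rohleder, *A strict Neumann–Dirichlet eigenvalue inequality on planar domains*, arXiv:2611.31134.

[12] Yu. G. Safarov and N. D. Filonov, *Asymptotic estimates of the difference between the Dirichlet and Neumann counting functions*, Funct. Anal. Appl. 44 (2010), 286–294.
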